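\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[compact]{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

\title{Tur\'an Problems for Overlapping Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-uniform \emph{$\ell$-path} $P_k$ and \emph{$\ell$-cycle} $C_k$ have $k$ edges, each an interval in a linear or cyclic order, with consecutive edges sharing exactly $\ell$ vertices. All long $\ell$-cycles are $r$-partite if and only if $r-\ell$ does not divide $r$. For every such pair $(r,\ell)$ we prove that, if $k\ge k_0(r)$ and $n$ is large, then
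\[
\ex_r(n,P_k)=\ex_r(n,C_k)=\binom nr-\binom{n-\sigma+1}{r}+\ex_r(n-\sigma+1,\FF_t),
\]
and we describe all extremal $r$-graphs. Here $m=\lceil r/(r-\ell)\rceil$, $\sigma=\lceil k/m\rceil$, $t=k-m(\sigma-1)$, and $\FF_t$ is the family of disjoint unions of $\ell$-paths with $t$ edges in total. The last term is $O(n^{r-2})$, and it vanishes when $t=1$.

For $\ell=1$ this is the formula of F\"uredi, Jiang and Seiver, of F\"uredi and Jiang, and of Kostochka, Mubayi and Verstra\"ete. For $\ell>r/2$ the cycle has no vertex of degree one and lies in no hypergraph tree, and even the order of magnitude of its Tur\'an number appears to have been open. We find the cycle by a random walk on the copies of a fixed small hypergraph.
\end{abstract}

\section{Introduction}

For a family $\FF$ of $r$-uniform hypergraphs, or \emph{$r$-graphs}, let $\ex_r(n,\FF)$ be the largest number of edges in an $n$-vertex $r$-graph with no subgraph in $\FF$. Let $S_L$ consist of all $r$-subsets of $[n]$ that meet a set $L$. If no $|L|$ vertices cover the edges of $F$, then $F\not\subset S_L$. Deciding when constructions of this kind are optimal is a central problem in the area; see \cite{MV}. The known methods mostly apply to hypergraph trees, or to $r$-graphs with a vertex of degree one in every edge. This paper gives an exact answer for paths and cycles whose edges may overlap in all but two vertices.

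\subsection{Overlapping paths and cycles.}
Fix $1\le \ell<r$, put $s=r-\ell$, and let
\[
e_i=\{is+1,\dots,is+r\}\qquad(i\in\mathbb Z).
\]
Any $k$ consecutive sets $e_i$ form the \emph{$\ell$-path} $P_k$. Reading the vertices modulo $ks$ gives the \emph{$\ell$-cycle} $C_k$. These are the \emph{linear} paths and cycles when $\ell=1$ and the \emph{tight} ones when $\ell=r-1$.

As in the theory of Hamilton $\ell$-cycles \cite{KMO}, it matters whether $s$ divides $r$. If it does, then $C_k$ is $r$-partite only when $r/s$ divides $k$, and for all other lengths its Tur\'an number has order $n^r$. If it does not, then every long $\ell$-cycle is $r$-partite (Lemma~\ref{control}). We treat the second case for every $r$ and $\ell$.

\subsection{The extremal function.}
The problem for $\ell=1$ has a long history. Frankl \cite{Fr} solved it for $P_2$, and Frankl and F\"uredi \cite{FF} for $C_3$. F\"uredi, Jiang and Seiver \cite{FJS} treated longer paths for $r\ge4$, and F\"uredi and Jiang \cite{FJ} longer cycles for $r\ge5$. Kostochka, Mubayi and Verstra\"ete \cite{KMV} settled the remaining uniformities by sampling from the shadow.

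Less is known for $\ell>1$. F\"uredi and Jiang \cite{FJT} found the asymptotics, and sometimes the exact value, for subgraphs of hypergraph trees with two vertices of degree one in each edge. This includes $P_k$ when $r\ge2\ell+2$ and $C_k$ when $\ell$ is small relative to $r$. It cannot apply to long paths or cycles when $r\le 2\ell+1$. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV} called attention to forbidden configurations with few vertices of degree one, and studied blowups of trees, in which each edge is a union of two blocks. When $\ell>r/2$, the cycle $C_k$ has minimum degree at least two, so it lies in no hypergraph tree. For $s\nmid r$ we know of no earlier proof that $\ex_r(n,C_k)=O(n^{r-1})$ in this range.

Put
\[
m=\lceil r/s\rceil,\qquad \sigma=\lceil k/m\rceil,\qquad t=k-m(\sigma-1)\in\{1,\dots,m\}.
\]
Let $\FF_t$ be the family of vertex-disjoint unions of $\ell$-paths having $t$ edges in total.

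\begin{theorem}\label{main}
Let $1\le\ell<r$, and suppose that $r-\ell$ does not divide $r$. There is $k_0=k_0(r)$ such that, for each $k\ge k_0$ and all sufficiently large $n$,
\[
\ex_r(n,P_k)=\ex_r(n,C_k)=\binom nr-\binom{n-\sigma+1}{r}+\ex_r(n-\sigma+1,\FF_t).
\]
In both problems the extremal $r$-graphs are exactly those of the form $S_L\cup F$, where $|L|=\sigma-1$ and $F$ is an extremal $\FF_t$-free $r$-graph on $[n]\setminus L$.
\end{theorem}

\noindent{\bf Remarks.}

(1) If $k\equiv1\pmod m$, then the last term is zero and $S_L$ is the only extremal $r$-graph. For $\ell=1$ we have $m=2$, and $\FF_2$ consists of $P_2$ and two disjoint edges. So for long paths and cycles we recover the formula of \cite{KMV}.

(2) The last term is always $O(n^{r-2})$. Indeed, an $\FF_t$-free $r$-graph has no $t$ disjoint edges, so boundedly many vertices cover it. The edges of $P_t$ have a common vertex, so every link omits a fixed $(r-1)$-uniform tree and has $O(n^{r-2})$ edges \cite{FJT}. Thus both Tur\'an numbers are $(\sigma-1)\binom n{r-1}+O(n^{r-2})$. We do not evaluate the last term in general. For $t=2$ it is a forbidden intersection problem for intersecting families.

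(3) The proof gives a large $k_0$ and says nothing about short cycles. It also does not treat the case $s\mid r$.

\subsection{Tight paths and cycles.}
Some condition on $\ell$ is needed even for $r$-partite cycles. B.~Janzer \cite{Ja} constructed $r$-graphs with $\Omega(n^{r-1}\log n/\log\log n)$ edges and no tight cycle of any length. Sudakov and Tomon \cite{ST} and Letzter \cite{Le} gave nearly matching upper bounds. Tight paths are governed by Kalai's conjecture, now a theorem \cite{MV26}, and the extremal examples there come from designs. Theorem~\ref{main} shows that for odd $r$, lowering the overlap from $r-1$ to $r-2$ already restores the behavior of linear cycles.

\subsection{Organization.}
We divide the vertices of the host according to their degrees. Section~\ref{hubsec} finds the cycle when many $(r-1)$-sets have neighbors of very large degree. Sections~\ref{closesec} and~\ref{fullsec} find it when there are no such vertices, and they contain the main new arguments. Section~\ref{proofsec} proves Theorem~\ref{main} through asymptotics, stability and an exact argument, as in \cite{KMV}.

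Our use of full subgraphs also follows \cite{KMV}. Lemma~\ref{types} is in the spirit of F\"uredi's delta system lemma \cite{Fu}. Expansion under the replacement of single vertices was used for tight cycles in \cite{ST,Le}. The extremal choice in the proof of Theorem~\ref{closing} is a weighted variant of Tomon's $\alpha$-maximal hypergraphs \cite{To}.

\section{Notation and terminology}

\subsection{General notation.}
From now on $r=qs+b$ with $0<b<s$. Thus $s\ge2$ and $m=q+1$. Asymptotic notation refers to $n\to\infty$, with all other parameters fixed.

The \emph{sub-edges} of an $r$-graph $G$ are the $(r-1)$-subsets of its edges. They form the shadow $\partial G$, and $\partial^2G$ is the family of $(r-2)$-subsets of edges. The degree $d(f)$ of a set $f$ is the number of edges containing it. For an $(r-1)$-set $f$, let $N(f)$ be the set of its \emph{neighbors}, the vertices that complete it to an edge. The parts of an $r$-partite $r$-graph are called \emph{colors} and are numbered $1,\dots,r$.

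Repeatedly deleting the edges through a sub-edge of degree at most $d$ gives the following lemma.

\begin{lemma}[{\cite[Lemma 3.1]{KMV}}]\label{full}
Every $r$-graph $G$ has a subgraph with at least $|G|-d|\partial G|$ edges in which each sub-edge has degree greater than $d$.
\end{lemma}

We will also apply this deletion to a chosen family of sub-edges only.

\subsection{Steps, tracks and colorings.}
\emph{Step $i$} is the passage from $e_{i-1}$ to $e_i$. At this step the $s$ vertices of $e_{i-1}\setminus e_i$ \emph{die} and those of $e_i\setminus e_{i-1}$ are \emph{born}. Of the latter, $b$ are \emph{long} and lie in $m$ edges, while $s-b$ are \emph{short} and lie in $q$ edges. Two edges are disjoint exactly when their indices are at distance at least $m$.

A \emph{track} is a set of vertices meeting every edge exactly once. Both kinds of vertex are born at every step, so any sequence of short and long vertices whose lifetimes sum to $k$ is realized by a track of $C_k$. A \emph{coloring} of a path or cycle gives the vertices of each edge all $r$ colors. The color classes are tracks. The \emph{colors of a step} are those of the vertices born there, which are also those of the vertices dying there.

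\begin{lemma}\label{control}
There is $T_0=T_0(r)$ such that, for $T\ge T_0$, any colorings of $e_0$ and $e_T$ extend to a coloring of $e_0,\dots,e_T$. Suppose also that $X$ is a track of long vertices whose vertices in $e_0$ and $e_T$ have color $1$. Then the extension can be chosen with $X$ as the class of color $1$.
\end{lemma}

\begin{proof}
Partition the vertices into $r$ tracks, each entirely short or entirely long. If $X$ is given, let it be one of them. There is at least one short track and there are at least two long ones. Start by extending the coloring of $e_0$ along the tracks.

A short track and a long track change vertex at the same step once in every $qm$ steps. At that step we may exchange their colors. Every permutation of the tracks is a product of at most $3r$ such transpositions, and one that fixes $X$ needs no transposition involving $X$. So $T_0=3rqm$ suffices.
\end{proof}

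We use the second statement as follows. Choose a track $X$ of $C_k$, and color a few subpaths that are far apart, giving $X$ color $1$. Suppose each short vertex of $X$ lies in one of these subpaths and avoids its first and last edges. Then the coloring extends to $C_k$ with $X$ as the class of color $1$.

\subsection{Templates.}
A \emph{template} is a fixed $r$-graph $\TT$. We call its vertices \emph{nodes}. A \emph{copy} of $\TT$ is an embedding $\xi$ of $\TT$ in the host $r$-graph. For a set $\Sigma$ of nodes, a \emph{$\Sigma$-line} is a maximal set of copies that agree on $\Sigma$. Given a probability distribution $\mu$ on copies and a node $u$, put
\[
\pi(u\mid\Sigma)=\sum_{\Sigma\text{-lines }\Lambda}\ \max_v\ \mu\{\xi\in\Lambda:\xi(u)=v\}.
\]
This is the best probability of guessing $\xi(u)$ from $\xi|_\Sigma$. It is monotone in $\Sigma$. It grows by a factor of at most $C$ if $\mu$ is replaced by a distribution bounded by $C\mu$. If $\xi|_\Sigma$ takes at most $N$ values and each value of $\xi|_{\Sigma\cup\{u\}}$ has probability at most $\varepsilon$, then $\pi(u\mid\Sigma)\le N\varepsilon$.

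A \emph{tour} is a map $\varphi$ from $V(C_k)$ to the nodes that sends each edge onto an edge of $\TT$. Step $i$ \emph{keeps} the set $\Sigma_i=\varphi(e_{i-1}\cap e_i)$ and \emph{enters} the images of the vertices born there. Given $\theta>0$, a node $u$ is \emph{$\theta$-renewed} at step $i$ if $\pi(u\mid\Sigma_i)\le n^{-\theta}$.

Suppose that copies $\xi_{i-1}$ and $\xi_i$ lie on the same $\Sigma_i$-line for each $i$. Sending a vertex $a\in e_i$ to $\xi_i(\varphi(a))$ then maps edges to edges. Our task is to choose the copies so that this map is injective.

\section{Cycles through vertices of large degree}\label{hubsec}

If two nodes take few values, then a complete partite subgraph of their common link can join the ends of a long path.

\begin{lemma}\label{hub}
For each $\theta>0$ there is $\beta=\beta(r,\theta)>0$ such that the following holds for every template $\TT$, every $k\ge 10m$ and all large $n$. Let $\mu$ be a distribution on copies of $\TT$ in an $n$-vertex $r$-graph $H$. Let $\varphi$ be a tour and $X$ a track of $C_k$. Suppose that:
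\begin{enumerate}
\item[(a)] $\TT$ has edges $F\cup\{x_1\}$ and $F\cup\{x_2\}$. Each value of $\xi|_F$ has probability at most $n^{1-r+\beta}$, and each of $\xi(x_1),\xi(x_2)$ takes at most $n^\beta$ values.
\item[(b)] Two consecutive long vertices of $X$ are the only vertices mapped to $x_1$ and $x_2$, respectively. The edges through them are mapped onto $F\cup\{x_1\}$ and $F\cup\{x_2\}$.
\item[(c)] Each vertex of $C_k$ is mapped to a node that is $\theta$-renewed at its birth, or else lies in $X$ and is the only vertex with that image.
\end{enumerate}
Then $H$ contains $C_k$ and $P_k$.
\end{lemma}

\begin{proof}
Number the edges so that those in (b) are $e_1,\dots,e_{2m}$. Label the vertices of $H$ randomly by nodes, and keep the copies in which every $\xi(u)$ has label $u$. For some labeling they have measure $\Omega(1)$. Keep only those with the most likely values $v_1,v_2$ of $\xi(x_1),\xi(x_2)$. The remaining measure is $\Omega(n^{-2\beta})$.

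Let $G$ be the $(r-1)$-partite $(r-1)$-graph of those values of $\xi|_F$ that carry measure at least $n^{1-r-3\beta}$ among the remaining copies. By (a), $|G|\ge n^{r-1-4\beta}$. Every edge of $G$ has both $v_1$ and $v_2$ as neighbors in $H$.

Put $h=2ms$ and $\beta'=4\beta(h+1)^{r-1}$. Applying H\"older's inequality in each part, as in \cite{Er}, gives at least $n^{(h+1)(r-1)-\beta'}$ partite homomorphisms into $G$ from the complete $(r-1)$-partite $(r-1)$-graph with parts of size $h+1$. For small $\beta$, almost all are injective. Hence $G$ has a complete partite subgraph $A$, with parts of size $h$, for which at least $\frac12n^{r-1-\beta'}$ edges $f\in G$ are disjoint from $A$ and span a complete partite subgraph together with $A$. Let $\Omega$ be the set of remaining copies for which $\xi(F)$ is such an edge. If $\beta$ is small, then $\mu(\Omega)\ge n^{-\theta/2}$.

Now repeat the following deletion. Suppose there are a step $i$, a $\Sigma_i$-line $\Lambda$ and a set $Z$ of at most $ks+r$ vertices such that every copy left in $\Omega\cap\Lambda$ maps into $Z$ some node that is both entered and renewed at step $i$. Then delete $\Lambda$ from $\Omega$. Each line is deleted at most once, so the total loss is $O(n^{-\theta})$ and some copies survive.

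Starting from a surviving copy, we can now embed $e_{2m+1},\dots,e_k$ greedily. At each step we choose a surviving copy on the current line in which the renewed nodes being entered avoid all vertices used so far. By (c), any other node being entered is used only once, so its value is new because of the labels. The same procedure, started at $e_1$, embeds $P_k$.

To close the cycle, map the two vertices in (b) to $v_1$ and $v_2$. Map the other unembedded vertices injectively into the parts of $A$ given by $\varphi$. None of $e_1,\dots,e_{2m}$ meets both $e_k$ and $e_{2m+1}$. So each is mapped to $v_1$ or $v_2$ together with a transversal of $A\cup\xi(F)$, for one surviving copy $\xi$. This is an edge of $H$.
\end{proof}

\section{Closing a random walk}\label{closesec}

The next theorem closes the cycle when no vertex of large degree is available. The tour need not have any symmetry.

\begin{theorem}\label{closing}
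Let $\TT$ be a template, let $\theta>0$, and let $w$ be a finite sequence of sets of nodes. There is $g=g(\TT,\theta,w)$ such that the following holds for every $k$ and all large $n$. Let $\mu$ be a distribution on copies of $\TT$ in an $n$-vertex $r$-graph $H$, and let $\varphi$ be a tour of $C_k$. Suppose that:
\begin{enumerate}
\item[(a)] Every $\Sigma_i$ occurs in $w$, and the cyclic sequence $\Sigma_1,\dots,\Sigma_k$ contains three disjoint segments, each consisting of $g$ repetitions of $w$.
\item[(b)] Whenever a node is entered, it is $\theta$-renewed at some step after its previous entry, up to and including the present step. Here ``previous'' refers to the cyclic order.
\end{enumerate}
Then $H$ contains $C_k$.
\end{theorem}

\begin{proof}
Let $M$ be the number of nodes. Let $J$ be the number of pairs $(\Sigma,u)$, where $\Sigma$ occurs in $w$ and $u$ is a node, and put $\tau=\theta/(2J)$.

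As long as some pair has $n^{-\tau}<\pi(u\mid\Sigma)<1$, condition $\mu$ on the event that the best guess is correct. This happens at most $J$ times. Afterwards, for each pair, either $\xi|_\Sigma$ determines $\xi(u)$, or $\pi(u\mid\Sigma)\le n^{-\tau}$. In the second case call $u$ \emph{free} for $\Sigma$. The conditioning increases probabilities by a factor of at most $n^{\theta/2}$, so renewed nodes are free.

It suffices to find copies $\xi_0,\dots,\xi_k=\xi_0$ in the support of $\mu$, with $\xi_{i-1}$ and $\xi_i$ on the same $\Sigma_i$-line, such that
\begin{equation}\label{fresh}
\text{the vertices $\xi_i(u)$, where $1\le i\le k$ and $u$ is free for $\Sigma_i$, are all distinct.}
\end{equation}
Indeed, a node keeps its value between the steps at which it is free. So (b) and \eqref{fresh} give different images to different vertices of $C_k$.

\medskip\noindent{\bf Step 1: an expanding set of copies.}
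For a set $Y$ of copies put
\[
\psi(Y)=\sum_{u\text{ free for }\Sigma}\ \sum_{\Sigma\text{-lines }\Lambda}\ \max_v\ \mu\{\xi\in Y\cap\Lambda:\xi(u)=v\},
\]
where the first sum is over pairs $(\Sigma,u)$. Let $\alpha=\tau/(2M+2)$. The copies of measure at least $n^{-M-1}$ have total measure $1-o(1)$. Among their nonempty subsets choose $\Omega$ minimizing $\psi(\Omega)/\mu(\Omega)^{1-\alpha}$, and put $\lambda=\psi(\Omega)/\mu(\Omega)$. Then
$0<\lambda=O(n^{-\tau})\mu(\Omega)^{-\alpha}=O(n^{-\tau/2})$.

Condition $\mu$ on $\Omega$, and compute $\psi$ with the new measure. Minimality gives
\begin{equation}\label{expand}
\psi(Y)\ge\lambda\,\mu(Y)^{1-\alpha}\qquad\text{for all }Y\subset\Omega .
\end{equation}
Let $\Lambda$ be a $\Sigma$-line and $u$ a free node for $\Sigma$. Applying \eqref{expand} to $\Omega\setminus\Lambda$, and using $\psi(\Omega)=\lambda$, we get
\begin{equation}\label{spread}
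\mu\{\xi\in\Lambda:\xi(u)=v\}\le\lambda\,\mu(\Lambda)\qquad\text{for every vertex }v.
\end{equation}

\medskip\noindent{\bf Step 2: a walk of small density.}
We consider random walks that start with $\xi_0$ distributed as $\mu$. At each step the walk is either killed or moves along the current line, by a rule that may depend on $\xi_0$. Probabilities refer to surviving walks, so their total may be less than one. A step is \emph{spread} if, given the past, each free node takes any particular value with probability at most $n^{-\tau/3}$. The \emph{density} after step $i$ is
\[
f_i(\xi,\eta)=\frac{\mathbb P(\xi_0=\xi,\ \xi_i=\eta)}{\mu(\xi)\mu(\eta)}.
\]

Run a walk along repetitions of $w$, maintaining an upper bound $D$ on the density. Initially $D=n^{M+1}$. Put $\rho=n^{-\alpha\tau/100}$. Before step $i$, call a $\Sigma_i$-line \emph{thin for $\xi$} if the $\mu$-average of $f_{i-1}(\xi,\cdot)$ on it is at most $\rho D$, and \emph{thick} otherwise. There are two kinds of step.
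\begin{itemize}
\item If at least half of the surviving mass is on thin lines, kill the rest. Choose $\xi_i$ from $\mu$ conditioned on the line, and replace $D$ by $\rho D$.
\item Otherwise kill the mass on thin lines. Choose $\xi_i$ on the line with probability proportional to $f_{i-1}(\xi_0,\xi_i)\mu(\xi_i)$. This leaves the density on thick lines unchanged.
\end{itemize}
Both kinds are spread, by \eqref{spread} and $\lambda/\rho\le n^{-\tau/3}$. After $i$ steps the surviving mass is at least $2^{-i}$, and the law of $\xi_i$ is at most $\mu$.

Since $D\ge2^{-i}$, in any bounded time there are at most $g_1=\lceil100(M+1)/(\alpha\tau)\rceil$ steps of the first kind. So one of the first $g_1+1$ repetitions of $w$ has none. Stop at its end, at time $h\le(g_1+1)|w|$. Let $f$ be the density at its beginning.

Choose $\xi$ with $\sum_\eta f_h(\xi,\eta)\mu(\eta)\ge2^{-h}$, and let $Y$ be the support of $f_h(\xi,\cdot)$. Then $\mu(Y)\ge2^{-h}/D$. For each $\Sigma$ in $w$, every $\Sigma$-line meeting $Y$ was thick during the last repetition. The average of $f(\xi,\cdot)$ on such a line therefore exceeds $\rho D$, and these lines have total measure at most $1/(\rho D)$. By \eqref{spread}, $\psi(Y)\le J\lambda/(\rho D)$. Comparison with \eqref{expand} gives $D^\alpha=O(1/\rho)$, so
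\[
D=O(n^{\tau/100}).
\]

\medskip\noindent{\bf Step 3: a walk with symmetric density.}
Put
\[
A(\xi,\zeta)=\sum_\eta f_h(\xi,\eta)f_h(\zeta,\eta)\mu(\eta),\qquad g=(g_1+1)(|w|+1).
\]
Consider any segment of the tour that begins with $g$ repetitions of $w$. We claim that it carries a walk with spread steps whose final density $A'$ satisfies
\begin{equation}\label{approx}
A'\le A\le D\qquad\text{and}\qquad\sum_{\xi,\zeta}(A-A')(\xi,\zeta)\,\mu(\xi)\mu(\zeta)=O(n^{-\tau/10}).
\end{equation}

Take two walks $(\xi_0,\dots,\xi_h)$ and $(\zeta_0,\dots,\zeta_h)$ from Step 2 with $\xi_h=\zeta_h$. Weight the pair by the product of their probabilities divided by $\mu(\xi_h)$. Let $\nu_j$ be the resulting measure of $(\xi_0,\zeta_j)$. Since $f_h\le D$ and the law of $\zeta_j$ is at most $\mu$, each $\nu_j$ has density at most $D$ with respect to $\mu\times\mu$. The density of $\nu_0$ is $A$, and that of $\nu_h$ is at most $f_h$. If step $j$ of the walk in Step 2 keeps $\Sigma$, then $\nu_j$ and $\nu_{j-1}$ give the same mass to $\{\xi\}\times\Lambda$, for every $\xi$ and every $\Sigma$-line $\Lambda$.

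Run the walk of Step 2 for $h$ steps, and then kill enough mass to obtain $\nu_h$. Assign a \emph{target} measure to each later step of the segment, starting from $\nu_h$. In each of the next $h$ repetitions of $w$, use one step with the appropriate kept set to change the target from $\nu_j$ to $\nu_{j-1}$. At all other steps leave the target unchanged.

At every step, choose the next copy from the target conditioned on $\xi_0$ and the current line. Without killing, the law of the starting and current copies would always equal the target, and would end as $\nu_0$. We kill the walk if the average density of the target on the line is less than $n^{-\tau/10}$. This loses mass at most $n^{-\tau/10}$ per step. By \eqref{spread}, the remaining moves give each value of a free node probability at most $D\lambda n^{\tau/10}\le n^{-\tau/3}$. This proves the claim.

\medskip\noindent{\bf Step 4: closing the walk.}
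Cut the tour into three segments of this kind, and let $A_1,A_2,A_3$ be their final densities. Consider closed walks made of three pieces, from $\xi$ to $\eta$, from $\eta$ to $\zeta$, and from $\zeta$ to $\xi$. Weight each by the product of the three probabilities divided by $\mu(\xi)\mu(\eta)\mu(\zeta)$.

The operator on $L^2(\mu)$ with kernel $A$ is positive semidefinite. By Cauchy--Schwarz, $\langle1,A1\rangle\ge4^{-h}$, so $\operatorname{tr}A^3\ge4^{-3h}$. By \eqref{approx}, the total weight of the closed walks is
\[
\operatorname{tr}(A_1A_2A_3)\ge4^{-3h}-O(D^2n^{-\tau/10})=\Omega(1).
\]

Fix two different steps, and a free node at each. Some segment contains neither step. Bounding its density by $D$ leaves a random walk through the other two segments, and the later of the two steps is spread. So the closed walks in which the two nodes receive the same vertex have weight at most $Dn^{-\tau/3}=o(1)$. There are boundedly many such events, and each copy is injective. Hence some closed walk satisfies \eqref{fresh}.
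\end{proof}

\section{Cycles in full hypergraphs}\label{fullsec}

\subsection{Colors that change together.}
A uniformly random edge of an $r$-partite $r$-graph is a random copy of the template with the single edge $[r]$. The next lemma says which colors are renewed when a set of colors is changed.

\begin{lemma}\label{types}
Let $0<\theta\le1/30$. Let $G$ be a nonempty $r$-partite $r$-graph on at most $n$ vertices, with $|G|=\Omega(n^{1-\theta}|\partial^2G|)$ and maximum degree at most $n^{r-1-2r\theta}$. Then there are $G'\subset G$ with $|G'|\ge3^{-r}|G|$, and $P\subset[r]$ with $|P|\ne1$, such that:
\begin{enumerate}
\item[(a)] For a uniformly random edge of $G'$, we have $\pi(c\mid[r]\setminus S)=O(n^{-\theta})$ whenever $c\in S\subset[r]$ and $S\cap P\ne\{c\}$.
\item[(b)] If $|P|\ge3$, then deleting a vertex with color in $P$ from an edge of $G'$ leaves a sub-edge of degree less than $n^\theta$.
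\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_c(e)$ be the degree in $G$ of the sub-edge of $e$ that omits color $c$. Classify the edges by comparing each $d_c(e)$ with $n^\theta$ and $n^{1-2\theta}$. Let $G'$ be the largest class, and let $P_0$ be the set of colors with $d_c<n^\theta$ on $G'$.

If $c\notin P_0$, then the edges of $G'$ have at most $|G|n^{-\theta}$ sub-edges omitting $c$, so $\pi(c\mid[r]\setminus\{c\})=O(n^{-\theta})$. If $c'\ne c$ and $d_{c'}<n^{1-2\theta}$ on $G'$, then
\begin{equation}\label{pair}
\pi(c\mid[r]\setminus\{c,c'\})\le|\partial^2G|\,n^{1-2\theta}/|G'|=O(n^{-\theta}).
\end{equation}
So if $|P_0|\ne1$ we take $P=P_0$.

Suppose $P_0=\{c\}$. If some $c'\ne c$ has $d_{c'}<n^{1-2\theta}$, take $P=\{c,c'\}$. Otherwise, the edges of $G'$ have only $O(|G'|n^{2\theta-1})$ sub-edges omitting a color other than $c$. By deletion, $G'$ has a nonempty subgraph in which all such sub-edges have degree $\Omega(n^{1-2\theta})$. Changing the other $r-1$ colors in turn gives $\Omega(n^{(r-1)(1-2\theta)})$ edges through one vertex of color $c$. This contradicts the degree bound.
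\end{proof}

\subsection{Embedding the cycle.}
It is essential that the constant $K$ in the next theorem does not depend on $k$.

\begin{theorem}\label{light}
For each $\gamma>0$ there are $\theta>0$, $K$ and $k_1$, depending only on $r$ and $\gamma$, such that the following holds for each $k\ge k_1$ and all large $n$. If $G$ is a nonempty $r$-graph on at most $n$ vertices, with maximum degree at most $n^{r-1-\gamma}$, and
\[
|G|\ge K|\partial G|,\qquad |G|\ge n^{1-\theta}|\partial^2G|,
\]
then $G$ contains $C_k$ and $P_k$.
\end{theorem}

\begin{proof}
Since $P_k\subset C_{k+m}$, we consider only cycles. Put $\theta=\min\{\gamma/(2r),1/30\}$. Pass to an $r$-partite subgraph with at least $r^{-r}|G|$ edges, and apply Lemma~\ref{types} to obtain $G'$ and $P$. Let $p=|P|$.

Call a step of a colored path \emph{lonely} if exactly one of its colors lies in $P$. At such a step the node of that color need not be renewed, so we must enter a different node. We will design a tour that does this and still returns to its starting edge.

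\medskip\noindent{\bf A periodic coloring.}
For $1\le j\le2q+1$, let $X_j$ be a track with a short vertex born at each step congruent to $(j-1)q$, and a long vertex born at each step congruent to $jq$, modulo $2q+1$. Since $q$ and $2q+1$ are coprime, these tracks need one short and one long vertex at every step, and so can be chosen disjoint. Divide the other vertices into tracks that are entirely short or entirely long. We can do this so that the whole system has period $\Pi=2qm(2q+1)$.

Give the tracks different colors, using colors of $P$ on $X_1,\dots,X_{\min\{p,2q+1\}}$. At the steps congruent to $jq$, both $X_j$ and $X_{j+1}$ change vertex, with indices modulo $2q+1$. So if $p=0$ or $p>2q$, there are no lonely steps.

Suppose $2\le p\le2q$. The lonely steps are those congruent to $0$ and $pq$, and they belong to $X_1$ and $X_p$. The other steps of these two tracks, congruent to $q$ and $(p-1)q$, are shared with a neighboring track. Let $x$ and $y$ be the colors of $X_1$ and $X_p$ in some order. Write $x,y$ also for their lonely steps, and $x^*,y^*$ for their shared steps. We can name the colors so that these steps occur in the cyclic order
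\[
x,\ y,\ x^*,\ y^*,
\]
with $x^*=y^*$ exactly when $p=2$. Indeed, if $p=2j$, then $pq\equiv-j$ and $(p-1)q\equiv q+1-j$, and we let $x$ be the color of $X_p$. If $p=2j+1$, then $pq\equiv q-j$ and $(p-1)q\equiv-j$, and we let $x$ be the color of $X_1$.

Divide the steps into \emph{blocks} of length $2(2q+1)$. If there are lonely steps, let each block begin with a step $x$. Let $\chi$ be the coloring of the edge preceding one fixed block.

\medskip\noindent{\bf The template.}
Fix $T\ge T_0$ with $T\equiv1\pmod\Pi$. By Lemma~\ref{control}, there is a colored path with $T$ steps whose first and last edges are both colored as $\chi$. Call it the \emph{detour}. Let $c_1,\dots,c_h$ be the colors of $P$ at its lonely steps, in order.

Let $E_0$ be an edge with one node of each color. A \emph{$c$-child} of an edge is obtained by replacing its node of color $c$ with a new node. Let $E_j$ be a $c_j$-child of $E_{j-1}$ for $1\le j\le h$. For each $E\in\{E_0,\dots,E_h\}$ and each ordered pair $(x,y)$ of distinct colors in $P$, add an $x$-child $E^x$ of $E$, a $y$-child $E^y$ of $E$, and a $y$-child $E^{xy}$ of $E^x$. Use different children for different triples $(E,x,y)$. This defines $\TT$, whose size is bounded in terms of $r$.

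\claim{1} {\it If $K$ is large in terms of $r$, then some distribution on copies of $\TT$ in $G$ has the following properties.
\begin{enumerate}
\item[(i)] For any edge of $\TT$, and any $c\in S\subset[r]$ with $S\cap P\ne\{c\}$, the probability of guessing its node of color $c$ from its nodes with colors outside $S$ is $O(n^{-\theta})$.
\item[(ii)] For each $(E,x,y)$ and each $z\in P\setminus\{x,y\}$, the probability of guessing the $x$-node of $E$ from the nodes of $E^{xy}$ with colors other than $x,z$ is $O(n^{-\theta})$. The same holds for guessing the $x$-node of $E^x$ from the nodes of $E^y$ with colors other than $x,z$.
\end{enumerate}}

\noindent{\it Proof.} Suppose first that $p\ge3$. Fix distinct $x,y,z\in P$ and a set $W$ with one vertex of each other color. For a vertex $a$ of color $z$, consider the bipartite graph of pairs $uv$, of colors $x$ and $y$, with $W\cup\{a,u,v\}\in G'$. Its degrees are less than $n^\theta$, by Lemma~\ref{types}(b). Write $u\sim v$ if, for at least $n^{1-5\theta}$ vertices $a$, this graph has a walk of length three from $u$ to $v$. Each vertex is related by $\sim$ to at most $n^{8\theta}$ others.

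For all $x,y,z$ and $W$, delete every edge $W\cup\{a,u,v\}$ for which $u$ and $v$ are joined by a walk of length three in the relation $\sim$. There are at most $|\partial^2G|$ choices for $W\cup\{v\}$, then $n^{24\theta}$ for $u$, and then $n^\theta$ for $a$. So only $o(|G|)$ edges are deleted. If $p\le2$, delete nothing.

By Lemma~\ref{full}, what remains has a subgraph $G''$ with $\Omega(|G|)$ edges in which all sub-edges have degree at least $K'$. Here $K'$ can be made as large as we wish by increasing $K$.

Enlarge $\TT$ by giving each $(E,x,y)$ a list of $R-1$ candidates for $E^x$, each with its own $y$-child. Map $E_0$ to a uniformly random edge of $G''$. Map each $c$-child independently to a uniformly random edge of $G''$ that agrees with the image of its parent outside color $c$. Every edge then has a uniformly distributed image. If $K'$ is large in terms of $R$ and $r$, the map is injective with probability at least $3/4$.

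Fix $(E,x,y)$. Number $E$ and its candidates $1,\dots,R$, with $E$ first. Let $u_i$ and $v_i$ be the images of the $x$-node and the $y$-node of the $y$-child of number $i$, where the $y$-child of $E$ is $E^y$. For a given $z$, all these edges have the same set $W$. Draw an arc from $i$ to $j\ne i$, labeled $z$, if $u_i\sim v_j$.

The arcs with one label contain no transitive triangle. Indeed, arcs $j\to i$, $j\to j'$ and $i\to j'$ would give $v_i\sim u_j\sim v_{j'}\sim u_i$, and the edge containing $u_i,v_i$ would have been deleted. By Ramsey's theorem there is $R_0=R_0(r)$ such that any $R_0$ indices include two with no arc between them. Call these two \emph{partners}. Fewer than $R_0$ indices lack a partner.

The $R$ edges with their children are exchangeable, so index $1$ lacks a partner with probability at most $R_0/R$. For $R$ large in terms of $r$, with probability at least $1/2$ the map is injective and index $1$ has a partner for every $(E,x,y)$. Condition on this event, and take the first partner and its child as $E^x$ and $E^{xy}$.

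The image of any edge of $\TT$ now takes each value with probability $O(1/|G|)$. So (i) follows from Lemma~\ref{types}(a). For (ii), we are guessing a vertex $u$ from a set $W\cup\{v\}$, where $u\not\sim v$. The three edges involved give a walk of length three from $u$ to $v$. Given $W,u,v$, there are at most $n^{1-5\theta}$ choices for $a$ and $n^{2\theta}$ for the walk. So the guessing probability is $O(|\partial^2G|\,n^{1-3\theta}/|G|)=O(n^{-2\theta})$. \qed

\medskip\noindent{\bf The tour.}
We map a colored path to $\TT$ by naming a \emph{current edge} of $\TT$ after each step. The current edge may change only in the colors of that step, and each vertex is mapped to the current node of its color. Below, ``renewed'' means $(\theta/2)$-renewed.

By Claim 1(i), every node entered in a color outside $P$ is renewed at that step. Moreover, suppose a step is not lonely and its kept set lies in an edge of $\TT$. Then all other nodes of that edge are renewed. So condition (b) of Theorem~\ref{closing} needs checking only for the nodes of colors in $P$ entered at lonely steps.

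We first describe a block that starts and ends at $E=E_j$. If there are no lonely steps, we stay at $E$. If $p=2$, then in each half of the block we move to $E^x$ at step $x$, to $E^{xy}$ at step $y$, and back to $E$ at the shared step. If $3\le p\le2q$, we move as follows, and stay in place at all other steps.
\[
\begin{array}{l|cccccccc}
\text{step}&x&y&x^*&y^*&x&y&x^*&y^*\\ \hline
\text{current edge afterwards}&E^x&E^{xy}&E^{xy}&E^x&E&E^y&E^y&E
\end{array}
\]
The new nodes of $E^{xy}$ and $E^y$ are renewed at the steps $y^*$ at which we leave them. Each step $x^*$ involves a second color $z\in P\setminus\{x,y\}$. By Claim 1(ii), the first step $x^*$ renews the $x$-node of $E$, before we enter it again. The second step $x^*$ renews the new node of $E^x$, after its last entry in the block. When $p=2$, the shared step renews the new nodes of both $E^x$ and $E^{xy}$.

We can also pass from $E_j$ to $E_{j-1}$ at a step that is not lonely. If there are no lonely steps, use any step with color $c_j$. If $p=2$, use the last shared step of a block.

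Suppose $3\le p\le2q$. In the second half of a block we may exchange the colors of two consecutive tracks among $X_1,\dots,X_p$, at their common step. This does not affect the moves in the table, since the end tracks are involved only at the second $x^*$ or the second $y^*$. So boundedly many blocks can permute the colors of $P$ among these tracks in any way. Bring $c_j$ to the position of $y$. At the last step $y^*$ of the next block, move from $E^y$ to $E_{j-1}$ instead of $E_j$.

In every case, the step that takes us to $E_{j-1}$ renews the new node of $E_j$.

We now have two routes that start and end at $E_0$ with the coloring $\chi$. The first consists of $\Pi$ steps of blocks at $E_0$. The second follows the detour, moving to $E_j$ at its $j$th lonely step and staying in place otherwise. It then uses blocks to return through $E_{h-1},\dots,E_0$, restores the original colors of the tracks, and continues until the number of steps since the detour is a multiple of $\Pi$.

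In any cyclic concatenation of these routes, each node entered at a lonely step has been renewed since its previous entry. For the steps in blocks we checked this above. For the detour, the new node of $E_j$ is renewed when we return to $E_{j-1}$, and it is not entered again before the next detour. So condition (b) of Theorem~\ref{closing} holds.

Let $w$ list the kept sets along the first route followed by the second. The two routes have coprime lengths. So for every $k$ that is large in terms of $r$ and $\gamma$, we can form a tour of $C_k$ from $3g$ repetitions of this pair and further copies of the two routes. Theorem~\ref{closing} now gives $C_k\subset G$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We begin with the construction. Suppose $S_L\cup F$ contains $P_k$ or $C_k$, where $|L|=\sigma-1$. Each vertex lies in at most $m$ edges of this copy, so at least $t$ of its edges avoid $L$. These edges form runs, and any two runs are separated by at least $q$ edges. So the runs are vertex-disjoint, and $F$ contains a member of $\FF_t$. This proves the lower bound.

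For the rest of the section, $k$ is large in terms of $r$, and $H$ is an $n$-vertex $r$-graph that omits $P_k$ or omits $C_k$. Each contradiction below produces both.

\subsection{Part I: Asymptotics.}
Put $\theta_0=1/(30r)$. Choose $\gamma>0$ so that $3\gamma$ is at most $\theta_0$ and at most the constant $\beta(r,\theta_0/2)$ of Lemma~\ref{hub}. Let $\theta_1$ and $K_1$ be the constants that Theorem~\ref{light} gives for this $\gamma$. Put $\beta=\min\{\gamma,\theta_1\}$ and $K=\lceil rK_1\rceil$. All of these depend only on $r$.

\begin{theorem}\label{asym}
We have $|H|\le(\sigma-1)\binom n{r-1}+O(n^{r-1-\beta})$.
\end{theorem}

\begin{proof}
By deleting edges we may assume that $|H|\le\sigma n^{r-1}$. Call a vertex \emph{big} if its degree is at least $n^{r-1-1/15}$, and \emph{heavy} if its degree is at least $n^{r-1-\gamma}$. There are $O(n^{1/15})$ big vertices and $O(n^\gamma)$ heavy ones.

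Call an $(r-1)$-set \emph{rich} if it contains no big vertex and has at least $\sigma-K$ heavy neighbors. A rich set is \emph{regular} if it has at most $\sigma-1$ neighbors and all of them are big.

\claim{1} {\it At most $n^{r-1-2\gamma}$ rich sets are not regular.}

\medskip\noindent{\it Proof.} Otherwise one of the following two cases occurs.

\medskip
{\bf Case 1: $\Omega(n^{r-1-2\gamma})$ rich sets have $\sigma$ big neighbors.}
Take the template with edges $F\cup\{x_i\}$ for $1\le i\le\sigma$, where the nodes of $F$ have colors $2,\dots,r$. For each of these rich sets choose one copy that maps $F$ onto it and the $x_i$ to big neighbors, with $x_1,x_2$ heavy. Let $\mu$ be uniform on these copies. For each $u\in F$ and each $i$,
\begin{equation}\label{dense}
\pi\bigl(u\mid(F\setminus\{u\})\cup\{x_i\}\bigr)\le n^{r-2}\cdot O(n^{1/15})\cdot O(n^{1-r+2\gamma})\le n^{-1/2}.
\end{equation}

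Choose a track $X$ of $C_k$ with $\sigma$ vertices, of which $m-t$ are short and consecutive. By Lemma~\ref{control}, some coloring of $C_k$ has $X$ as the class of color $1$. Map $X$ bijectively to the $x_i$, sending two consecutive long vertices to $x_1,x_2$. Map every other vertex to the node of $F$ with its color. By \eqref{dense}, Lemma~\ref{hub} applies, a contradiction.

\medskip
{\bf Case 2: $\Omega(n^{r-1-2\gamma})$ rich sets have a neighbor that is not big.}
Choose one such neighbor for each set. A random partition gives an $r$-partite $r$-graph with $\Omega(n^{r-1-2\gamma})$ of the resulting edges, in which the chosen neighbors have color $1$. None of its vertices is big. So Lemma~\ref{types} applies with $\theta_0$, and gives $G'$ and $P$. The vertex of color $1$ is determined by the others, so $1\in P$ and $|P|\ge2$.

Take the template with edges $F\cup\{x_0\}$ and $F\cup\{x_i\}$ for $1\le i\le\sigma-K$. For each edge of $G'$ choose one copy that maps $F\cup\{x_0\}$ onto it according to the colors, with $x_0$ of color $1$, and maps the other $x_i$ to heavy vertices. Under the uniform distribution, \eqref{dense} holds for $i\ge1$.

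Choose $N\in[2K,2K+q]$ with $N\equiv-k\pmod m$. Let $X$ be a track of $C_k$ with $N$ short vertices, far apart, and with
\[
(k-Nq)/m\le\sigma-K
\]
long ones.

We prescribe the coloring of the edge just before each short vertex of $X$. Divide this edge into $q$ consecutive groups of $s$ vertices, followed by $b$ more vertices. The vertex of $X$ in this edge lies in the first group, and it gets color $1$. Fill the groups in order with the other colors of $P$, and put any excess among the last $b$ vertices. If a group receives exactly one color of $P$, move that color to one of the last $b$ vertices. Now the first group has at least two colors of $P$, and no group has exactly one. These groups die at the next $q$ steps, so none of those steps is lonely. Extend the coloring across the short vertex, and then to $C_k$ by Lemma~\ref{control}, with $X$ as the class of color $1$.

Map the short vertices of $X$ to $x_0$, and the long ones to distinct nodes $x_i$ with $i\ge1$, two consecutive ones going to $x_1,x_2$. Map the other vertices to $F$ by color. At the steps leading to an edge through a short vertex of $X$, all entered nodes are $(\theta_0/2)$-renewed, by Lemma~\ref{types}(a). At all other steps the entered nodes of $F$ are renewed, by \eqref{dense}. Again Lemma~\ref{hub} gives a contradiction. \qed

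\medskip
We now charge edges to sub-edges. First consider the edges with no heavy vertex. While some sub-edge lies in at least one but fewer than $K$ of them, remove those edges and charge them to it. The remaining $r$-graph $G$ satisfies $|G|\ge K|\partial G|/r$. By Theorem~\ref{light}, $|G|<n^{r-1-\beta}$.

Charge each edge with exactly one heavy vertex to the sub-edge that omits that vertex. Only $O(n^{r-2+2\gamma})$ edges have two heavy vertices.

Every $(r-1)$-set receives charge $O(n^\gamma)$. The sets that contain a big vertex and the rich sets that are not regular therefore receive $O(n^{r-1-\gamma})$ in total, by Claim 1. A regular set receives at most $\sigma-1$. Any other set has fewer than $\sigma-K$ heavy neighbors, so it receives at most $\sigma-2$. The bound follows.
\end{proof}

\subsection{Part II: Stability.}

\begin{theorem}\label{stab}
Suppose that $|H|\ge(\sigma-1)\binom n{r-1}-O(n^{r-1-\beta})$. Then there is a set $L$ of $\sigma-1$ vertices such that $N(f)=L$ for all but $O(n^{r-1-\beta})$ of the $(r-1)$-sets $f$. Moreover, only $O(n^{r-1-\beta})$ edges of $H$ avoid $L$.
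\end{theorem}

\begin{proof}
Call a set \emph{saturated} if it is regular and has exactly $\sigma-1$ neighbors. The charging argument shows that all but $O(n^{r-1-\beta})$ of the $(r-1)$-sets are saturated.

\claim{2} {\it At most $n^{r-\gamma}$ ordered pairs of saturated sets $f,f'$ with $|f\cap f'|=r-2$ have $N(f)\ne N(f')$.}

\medskip\noindent{\it Proof.} Suppose there are more. For each such pair choose $q$ vertices of $N(f')$, including one outside $N(f)$. Then choose $\sigma-q$ other vertices of $N(f)$. At least two of the latter are heavy.

Let $F$ and $F'$ be sets of $r-1$ nodes that differ only in the node of color $2$. Form a template by joining $x_1,\dots,x_{\sigma-q}$ to $F$ and $q$ further nodes to $F'$. Each pair $(f,f')$ gives a copy, with $x_1,x_2$ heavy. Under the uniform distribution, each value of $\xi|_F$ or $\xi|_{F'}$ has probability at most $n^{1-r+\gamma}$. So \eqref{dense} holds for all edges of this template.

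Take $X$ as in Case 1. By Lemma~\ref{control}, there is a coloring with $X$ as the class of color $1$ in which some stretch of $qm$ edges is covered exactly by $q$ long vertices of $X$, and also exactly by $m$ short vertices of color $2$. Map this stretch to the $q$ edges through $F'$, and the rest of the cycle to the edges through $F$, as in Case 1. Lemma~\ref{hub} gives a contradiction. \qed

\medskip
Choose two disjoint $(r-1)$-sets at random. Pass from the first to the second by exchanging one vertex at a time, in random order. Each consecutive pair is uniformly distributed among the pairs that share $r-2$ vertices. So, with probability $1-O(n^{-\beta})$, all the sets on the way are saturated and have the same neighbors. Averaging over the first set gives $L$. At least $(\sigma-1)\binom n{r-1}-O(n^{r-1-\beta})$ edges meet $L$, and Theorem~\ref{asym} gives the last statement.
\end{proof}

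\subsection{Part III: The exact result.}
Let $H$ be extremal, and take $L$ from Theorem~\ref{stab}. Let $B$ be the set of edges that avoid $L$. Let $M$ be the set of $r$-sets that meet $L$ and are not edges. Then $|B|=O(n^{r-1-\beta})$, and
\begin{equation}\label{count}
|H|=\binom nr-\binom{n-\sigma+1}r+|B|-|M|.
\end{equation}

Let $\DD$ be the family of $(r-1)$-sets $f$, disjoint from $L$, with $|L\setminus N(f)|>(\sigma-1)/(2m)$. Thus
\begin{equation}\label{missing}
|M|\ge\frac{\sigma-1}{2m}\,|\DD|.
\end{equation}
We will make $B$ free of $\FF_t$ by deleting at most $K'|\DD|$ edges, where $K'$ depends only on $r$.

Put $\delta=1/(4m^2r!)$. A set $S$ of at most $\ell$ vertices is \emph{bad} if it lies in at least $\delta n^{r-1-|S|}$ members of $\DD$. A set is \emph{clean} if it has no bad subset. Counting the bad sets of each size shows that, for $i=1,2$,
\begin{equation}\label{dirty}
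\text{at most $2^r\delta^{-1}|\DD|\,n^{1-i}$ sets of size $r-i$ are not clean.}
\end{equation}
The \emph{ends} of an $\ell$-path are its first $\ell$ vertices and its last $\ell$ vertices.

\claim{3} {\it $B$ contains no vertex-disjoint union of at most $m$ paths, each with at most $m+2T_0$ edges and with clean ends, that has at least $t$ edges in total.}

\medskip\noindent{\it Proof.} Suppose it does. Place these paths along $C_k$ so that all gaps between them, except one, have $2m$ edges. Cover each gap exactly by consecutive short and long vertices, using as few as possible. Let $X$ be the set of these vertices. Then $|X|\le\lceil(k-t)/m\rceil=\sigma-1$. Map all vertices outside $X$ and outside the paths injectively at random to unused vertices outside $L$.

Consider an edge of a gap, and let $f$ be the image of its vertices outside $X$. If the edge meets none of the paths, then $N(f)=L$ with probability $1-o(1)$. Otherwise the edge contains the first or last vertex of $X$ in its gap. There are at most $2m$ such vertices of $X$, and at most $2m^2$ edges through them. For each of these edges, $f$ consists of a subset of a clean end, possibly empty, together with random vertices. So $f\in\DD$ with probability at most $\delta r!$.

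Hence there is a choice in which none of these $2m^2$ sets lies in $\DD$, and all other sets $f$ have $N(f)=L$. Each first or last vertex of $X$ then has at least $(\sigma-1)/2\ge2m$ possible images in $L$. Choose distinct images for these vertices, and then for the other vertices of $X$. This embeds $C_k$. Cutting the long gap between two vertices of $X$ before making the random choice embeds $P_k$ in the same way. \qed

\medskip
Let $z=m(r+(m+2T_0)s)$, which bounds the number of vertices in a configuration as in Claim 3. Call an ordered $\ell$-set \emph{open} if it is clean, or if it has the following property. For every set $Z$ of at most $z$ vertices, it is the first end of a path in $B$ with at most $T_0$ edges, whose other vertices avoid $Z$ and whose last end is clean.

\claim{4} {\it There is $K'=K'(r)$ such that at most $K'|\DD|$ edges of $B$ contain an ordered $\ell$-set that is not open.}

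\medskip\noindent{\it Proof.} Suppose there are more, with $K'$ large. Order each of these edges so that its last $\ell$ vertices form an ordered set that is not open. By a random partition and the pigeonhole principle, a proportion of them depending only on $r$ forms an $r$-partite $r$-graph $G$ with two properties. The $i$th vertex of each edge has color $i$. Whether an $\ell$-subset of an edge is clean depends only on its set of colors, so we may speak of clean sets of $\ell$ colors.

Suppose first that no set of $\ell$ colors is clean. Since $\ell\le r-2$, no member of $\partial G$ or $\partial^2G$ is clean. By \eqref{dirty}, the ratio $|G|/|\partial G|$ is as large as we wish, and $|G|\ge n|\partial^2G|$. Also, the maximum degree of $G$ is at most $|B|\le n^{r-1-\beta/2}$. This contradicts Theorem~\ref{light}, applied with $\beta/2$ in place of $\gamma$.

So some set $Q$ of $\ell$ colors is clean. By \eqref{dirty} and deletion, $G$ has a nonempty subgraph $G'$ in which each sub-edge that is not clean has degree greater than $z+T_0s+r$. By Lemma~\ref{control}, we can color a path $e_0,\dots,e_{T_0}$ so that $e_0$ has colors $1,\dots,r$ in order and the last end has the set of colors $Q$. Let $i$ be least such that the last $\ell$ vertices of $e_i$ have a clean set of colors.

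Map $e_0$ to an edge of $G'$, and let $Z$ be any set of at most $z$ vertices. We embed $e_1,\dots,e_i$ in $G'$, respecting colors. At each step the $\ell$ kept vertices do not form a clean set, so no sub-edge containing them is clean. We can therefore replace the other $s$ vertices one at a time, avoiding $Z$ and all vertices used so far. The resulting path ends in a clean set. So the last $\ell$ vertices of the chosen edge form an open ordered set, a contradiction. \qed

\medskip
Delete the edges counted in Claim 4 from $B$. If the remaining edges contained a member of $\FF_t$, we could extend both ends of each of its paths in turn, avoiding the vertices already used, until all ends were clean. This contradicts Claim 3. Hence
\[
|B|\le\ex_r(n-\sigma+1,\FF_t)+K'|\DD|.
\]
Take $k_0$ so large that $\sigma-1\ge4mK'$. Then \eqref{count} and \eqref{missing} give
\[
|H|\le\binom nr-\binom{n-\sigma+1}r+\ex_r(n-\sigma+1,\FF_t)-\frac{|M|}2 .
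\]
Since $H$ is extremal, $M$ is empty. Then $\DD$ is empty and no edges were deleted, so $B$ is an extremal $\FF_t$-free $r$-graph on $[n]\setminus L$. This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{99}\small

\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{Fr} P. Frankl, On families of finite sets no two of which intersect in a singleton, Bull. Austral. Math. Soc. 17 (1977), 125--134.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, J. Combin. Theory Ser. A 45 (1987), 226--262.

\bibitem{Fu} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, Discrete Math. 47 (1983), 129--132.

\bibitem{FJ} Z. F\"uredi and T. Jiang, Hypergraph Tur\'an numbers of linear cycles, J. Combin. Theory Ser. A 123 (2014), 252--270.

\bibitem{FJT} Z. F\"uredi and T. Jiang, Tur\'an numbers of hypergraph trees, arXiv:1505.03210.

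\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Extremal problems for hypergraph blowups of trees, arXiv:2003.00622.

\bibitem{FJS} Z. F\"uredi, T. Jiang and R. Seiver, Exact solution of the hypergraph Tur\'an problem for $k$-uniform linear paths, Combinatorica 34 (2014), 299--322.

\bibitem{Ja} B. Janzer, Large hypergraphs without tight cycles, arXiv:2012.07726.

\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete, Tur\'an problems and shadows I: paths and cycles, J. Combin. Theory Ser. A 129 (2015), 57--79; arXiv:1308.4120.

\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, J. Combin. Theory Ser. A 117 (2010), 910--927.

\bibitem{Le} S. Letzter, Hypergraphs with no tight cycles, arXiv:2106.12082.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A survey of Tur\'an problems for expansions, in: Recent Trends in Combinatorics, Springer, 2016, 117--143.

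\bibitem{MV26} D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight trees, arXiv:2609.08012.

\bibitem{ST} B. Sudakov and I. Tomon, The extremal number of tight cycles, arXiv:2009.00528.

\bibitem{To} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, Advances in Combinatorics 2024:1; arXiv:2201.12309.

\end{thebibliography}

\end{document}
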